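\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tQ}{\widetilde{\mathbb Q}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\hit}{\mathbf t}
\newcommand{\ret}{\mathbf r}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{\bf Exponential law for the occurrence of rare events\\ in almost every Gibbsian random field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

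\begin{quote}\footnotesize
{\bf Abstract:}
We prove that for almost every translation-invariant interaction on $\Z^d$, in the sense of prevalence, the first occurrence of a rare event is asymptotically exponential. The parameter is explicit and the error bound covers the whole tail. The interaction may be strong, frustrated or of power-law decay, and no mixing is assumed. After an arbitrarily small random perturbation, any such model obeys the law at all temperatures outside a set of Hausdorff dimension zero. For attractive models it suffices to vary the external field. Exceptions are unavoidable: the estimate fails whenever translation-invariant phases coexist. The proof shows that forbidding a rare event amounts to adding a very small interaction, so that the law follows from a differentiability property of the pressure.
\end{quote}

\section{Introduction}

How far must one look in a sample of a stationary random field to find a given rare event? For independent variables, the volume to be searched is close to exponentially distributed. For processes indexed by $\Z$ the same is known under many mixing conditions \cite{AG,AS}. For one-dimensional Gibbs measures with H\"older potentials, spectral methods also give the decay rate of the tail \cite{FP,Ke}.

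In dimension $d\ge2$ phase transitions intervene. Wyner \cite{Wy} treated $\psi$-mixing fields, a class that contains few Gibbs measures. Abadi, Chazottes, Redig and Verbitskiy \cite{ACRV} proved that the side $\hit_A$ of the first window in which a large cubic pattern $A$ appears satisfies
\begin{equation}\label{acrv}
\bigl|\PP\{\lambda_A\PP(A)\,\hit_A^d>t\}-e^{-t}\bigr|\le C\,\PP(A)^\rho e^{-ct}\qquad\text{for all }t>0,
\end{equation}
with $\lambda_A$ bounded away from $0$ and $\infty$. They assumed an exponential mixing property valid in Dobrushin's uniqueness regime, and regarded this regime as a first test case. Approximate occurrences of typical patterns were treated under the same hypothesis in \cite{CRV}. Chazottes and Redig \cite{CR} used disagreement percolation to obtain \eqref{acrv}, for a restricted range of $t$, in the plus phase of the Ising model at very low temperature. Related Poisson approximations for the Ising model are in \cite{FPi,Co}.

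These results rest on estimates of spatial dependence that have to be established regime by regime. For a general interaction at a general temperature no such estimate is known. Mixing can also fail in a stable way, as it does in a cold antiferromagnet. It has therefore been unclear whether \eqref{acrv} is special to weakly dependent fields or is the normal behaviour of a Gibbs measure.

We show that it is the normal behaviour. Take any interaction in a wide class, which contains all finite-range interactions and all pair interactions decaying like $|x|^{-d-\delta}$. Add arbitrarily small independent random numbers to its coupling constants, including the many-body ones. Then, almost surely, a stronger form of \eqref{acrv} holds at every temperature outside a set of Hausdorff dimension zero. It holds for all sufficiently rare local events, with an explicit parameter.

The reason is thermodynamic. The probability that a rare event $E$ does not occur in a window is a ratio of partition functions, one of which carries a hard constraint. We replace the constraint by an ordinary interaction of norm $\PP(E)^{1-o(1)}$. The exponential law then says that the pressure responds linearly to this interaction. This leads to the implications
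\[
\begin{array}{c}\text{pressure differentiable,}\\ \text{with a H\"older remainder}\end{array}
\ \Longrightarrow\ \eqref{acrv}\ \Longrightarrow\
\begin{array}{c}\text{only one translation-invariant}\\ \text{Gibbs measure.}\end{array}
\]
The last property is classically equivalent to plain differentiability of the pressure. The first one holds almost everywhere because the pressure is convex.

Several tools come from elsewhere. Convexity is the basis of generic uniqueness of equilibrium states and of the weak Gibbs phase rule \cite{Is,IP}, and our genericity statement is a quantitative relative of these. Differentiability of the pressure has also been related to the Bernoulli property \cite{Au}. Averaging over small couplings to obtain concentration is familiar from spin glasses \cite{GG}. The function that replaces the constraint plays the role of Papangelou's conditional intensity \cite{Pa,Ka}. The formula for the parameter is O'Brien's formula for the extremal index \cite{OB}, and one step uses the induction of the Lov\'asz local lemma \cite{EL}.

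Section \ref{results} contains the definitions and results. Section \ref{gibbs} collects facts on Gibbs measures and the pressure. The main theorem is proved in Section \ref{mainproof} and the others in Section \ref{others}.

\section{Definitions and results}\label{results}

Let $d\ge2$, let $\A$ be a finite set of at least two integers, and let $\Omega=\A^{\Z^d}$. Distances in $\Z^d$ are measured in the maximum norm $|\cdot|$. The spins in $X\subseteq\Z^d$ generate the $\sigma$-field $\F_X$. We put $(\tau_x\sigma)(y)=\sigma(x+y)$ and, for an event $E$, $E_x=\{\sigma:\tau_x\sigma\in E\}$. Expectation under a measure $\Q$ is written $\Q(f)$. Let $C_n=[0,n]^d\cap\Z^d$. An \emph{$n$-pattern} is an element of $\A^{C_n}$, and we identify it with its cylinder.

\begin{definition}[First occurrence and first repetition]
For $E\in\F_{C_n}$, let $\hit_E(\sigma)$ be the least $k\ge1$ such that $\sigma\in E_x$ for some $x\in C_k\setminus\{0\}$, or $\infty$ if there is none. The first repetition of the initial pattern is $\ret_n(\sigma)=\hit_{\sigma_{C_n}}(\sigma)$.
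\end{definition}

An \emph{interaction} is a family $U=(U_X)$ indexed by the finite nonempty sets $X\subset\Z^d$, where $U_X$ is a real $\F_X$-measurable function and $U_{X+x}=U_X\circ\tau_x$. Fix one of the two functions
\[
\chi(r)=r\quad\text{(short-range case)},\qquad \chi(r)=\log_2(1+r)\quad\text{(long-range case)},
\]
and define, for $\delta\ge0$,
\[
\ell(X)=1+\min_{\mathcal T}\sum_{\{x,y\}\in\mathcal T}\chi(|x-y|),\qquad
\|U\|_\delta=\sum_{X\ni0}e^{\delta\ell(X)}\|U_X\|_\infty .
\]
The minimum is over trees with vertex set $X$. We fix any $\alpha>0$ and work in the separable Banach space
\[
\B=\{U:\|U\|_\alpha<\infty\},\qquad\text{putting}\quad a=\min(\alpha,1)/5 .
\]
This space contains all finite-range interactions. In the long-range case it contains the pair interactions of size $O(|x-y|^{-d-\delta})$ whenever $\alpha<\delta\log2$. Gibbs measures and the pressure $p(U)$ are recalled in Section \ref{gibbs}.

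\begin{definition}[Rare events and their parameter]
Let $\PP$ be a translation-invariant Gibbs measure. An event $E\in\F_{C_n}$ is \emph{rare} if $0<\PP(E)\le\exp(-n^{d-a/2})$. With $<$ denoting the lexicographic order, we put
\[
E^*=E\setminus\bigcup_{y<0,\ |y|\le n}E_y,\qquad \lambda_E=\PP(E^*\mid E).
\]
\end{definition}

For large $n$, all $n$-patterns are rare. So are Hamming balls of small relative radius, and large deviation events with a positive rate.

\begin{definition}[H\"older point]
Put $\Delta_U(\Phi)=p(U+\Phi)+p(U-\Phi)-2p(U)$. We call $U\in\B$ a \emph{H\"older point} if there are $C<\infty$ and $\theta\in(0,1]$ such that
\[
\Delta_U(\Phi)\le C\|\Phi\|_\alpha^{1+\theta}\qquad\text{for all }\Phi\in\B .
\]
\end{definition}

It remains to define the random perturbation. Let $\mathcal P$ be the set of configurations $B\in\A^{X_B}$ on finite sets $X_B$ whose lexicographically first point is $0$, and write $\ell(B)=\ell(X_B)$. The interaction $I^B$ gives energy one to each occurrence of $B$: we set $I^B_{X_B+x}=\one_B\circ\tau_x$, and all other terms vanish. Fix $K\ge1$ so large that
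\begin{equation}\label{K}
\sum_{B\in\mathcal P}e^{-K\ell(B)}\|I^B\|_\alpha\le1 .
\end{equation}
Such a $K$ exists by Section \ref{gibbs}. With $\xi_B$ independent and uniform on $[-1,1]$, let
\[
V=\sum_{B\in\mathcal P}\xi_B\,e^{-K\ell(B)}I^B,\qquad\text{so that }\|V\|_\alpha\le1 .
\]

The following is the main result.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] Let $U\in\B$ be a H\"older point. Then $U$ has exactly one translation-invariant Gibbs measure $\PP$, and there are $\rho>0$ and $n_0$ such that
\begin{equation}\label{law}
\Bigl|\,\log\Q\bigl\{\lambda_E\PP(E)\,\hit_E^d>t\bigr\}+t\,\Bigr|\le\PP(E)^\rho\,(1+t)
\end{equation}
for all $n\ge n_0$, all rare $E\in\F_{C_n}$, all $t\ge0$, and all Gibbs measures $\Q$ for $U$, translation-invariant or not.
\item[(ii)] Let $U\in\B$ and $\eps>0$ be arbitrary. Almost surely, $U+\eps V$ is a H\"older point, and so is $\beta(U+\eps V)$ for all $\beta>0$ outside a set of Hausdorff dimension zero.
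\item[(iii)] Let $J\subset\R^k$ be a closed cube, and let $U:J\to\B$ and $\eps:J\to(0,\infty)$ be Lipschitz. Almost surely, $U(u)+\eps(u)V$ is a H\"older point for all $u\in J$ outside a set of Hausdorff dimension at most $k-1$.
\end{itemize}
\end{theorem}

The H\"older points form an $F_\sigma$ set, and the law of $V$ has compact support. Thus (ii) says that this set is prevalent \cite{Ch,HSY}, which is the usual meaning of ``almost every'' in a Banach space.

\begin{remark}
For large $n$, \eqref{law} gives
\[
\bigl|\Q\{\lambda_E\PP(E)\hit_E^d>t\}-e^{-t}\bigr|\le C\,\PP(E)^\rho e^{-t/2},
\]
and hence \eqref{acrv}. It also gives the escape rate: all limit points of $-k^{-d}\log\Q\{\hit_E>k\}$ as $k\to\infty$ equal $\lambda_E\PP(E)$ up to a relative error $\PP(E)^\rho$. This is a multidimensional counterpart of the formulas in \cite{FP,Ke}. For strongly irreducible $\Z^d$ shifts of finite type, Pavlov \cite{Pav} determined the corresponding loss of entropy up to factors $e^{O(n^{d-1})}$.
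\end{remark}

\begin{remark}
If $U\in\B$ has a Gibbs measure satisfying the hypotheses of \cite{ACRV}, then $U$ is a H\"older point (Remark \ref{mixing}). In that regime Theorem \ref{main} extends \eqref{acrv} to all rare events, with no condition on self-overlaps.
\end{remark}

For patterns the parameter may be replaced by one, and repetitions obey the same law. In contrast with \cite{ACRV,CR}, no self-repeating patterns are excluded.

\begin{theorem}\label{patterns}
Let $U$ be a H\"older point, with translation-invariant Gibbs measure $\PP$.
\begin{itemize}
\item[(i)] There is $c>0$ such that for all large $n$, all $n$-patterns $A$ and all $t\ge0$, both
\[
\log\PP\{\PP(A)\hit_A^d>t\}\qquad\text{and}\qquad\log\PP\{\PP(A)\ret_n^d>t\mid A\}
\]
differ from $-t$ by at most $e^{-cn^{d-1}}(1+t)$.
\item[(ii)] For any $n$-patterns $A_n$, the point process $\{\PP(A_n)^{1/d}x:\tau_x\sigma\in A_n\}$ converges in law to the Poisson process of unit intensity on $\R^d$.
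\item[(iii)] For every $\eps>1$, almost surely for all large $n$,
\[
-\eps\log n\le\log\bigl[\ret_n(\sigma)^d\,\PP(\sigma_{C_n})\bigr]\le\log\log n^\eps .
\]
For each fixed $\eta\in\Omega$ the same holds for the waiting times, that is, for $\log[\hit_{\eta_{C_n}}(\sigma)^d\,\PP(\eta_{C_n})]$.
\end{itemize}
\end{theorem}

For attractive models no random perturbation is needed. Let $M$ be the external field, whose only terms are $M_{\{x\}}=\sigma(x)$. We call $U$ \emph{attractive} if all its finite-volume Gibbs distributions satisfy the FKG lattice condition \cite{FKG}.

\begin{theorem}\label{attractive}
Let $U\in\B$ be attractive. Then $U+hM$ is a H\"older point as soon as $\Delta_{U+hM}(sM)=O(s^{1+\theta})$ as $s\downarrow0$, for some $\theta>0$. This holds for all $h\in\R$ outside a set of Hausdorff dimension zero.
\end{theorem}

So a critical point is covered provided the magnetization is H\"older continuous in the field at that point, with any exponent.

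The last result shows that exceptional interactions exist.

\begin{theorem}\label{failure}
\begin{itemize}
\item[(i)] Let $\PP$ be a translation-invariant Gibbs measure for $U\in\B$. Suppose that, for some $C,c>0$, we have $\PP\{\PP(A)\hit_A^d>t\}\le Ce^{-ct}$ for all $t>0$ and all patterns $A$ of large size. Then $U$ has no other translation-invariant Gibbs measure.
\item[(ii)] For $d\ge3$ there are a nearest-neighbour interaction, an ergodic Gibbs measure $\PP$ for it, and patterns $A_k$ of diverging size such that
\[
\liminf_{k\to\infty}\PP\{\PP(A_k)\,\hit_{A_k}^d>k\}\ge1/3 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
By (i), both \eqref{acrv} and \eqref{law} fail at every first-order transition. Hence some restriction on $t$, as in \cite{CR}, is necessary at coexistence. Also, the dimension $k-1$ in Theorem \ref{main} is attained whenever the perturbed family contains a hypersurface of such transitions. By (ii), ergodicity does not even guarantee tightness of $\PP(A)\hit_A^d$. We do not know whether uniqueness of the Gibbs measure implies \eqref{law}, and Theorem \ref{main}(ii) does not decide whether a particular interaction is exceptional.
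\end{remark}

\section{Gibbsian random fields and the pressure}\label{gibbs}

For an interaction with $\|U\|_0<\infty$, a finite set $W$ and $\eta\in\Omega$, put
\[
H_W^U=\sum_{X\cap W\ne\emptyset}U_X,\qquad Z_W^\eta(U)=\sum_{\zeta\in\A^W}e^{-H_W^U(\zeta\eta_{W^c})}.
\]
The finite-volume Gibbs distribution $\gamma_W(\cdot\,|\eta)$ gives $\zeta\eta_{W^c}$ the probability $e^{-H_W^U(\zeta\eta_{W^c})}/Z_W^\eta(U)$. The free distribution $\nu_W$ on $\A^W$ is proportional to $\exp(-\sum_{X\subseteq W}U_X)$. A probability measure is \emph{Gibbs in $W$} if its conditional law given $\F_{W^c}$ is $\gamma_W$. It is then Gibbs in every subset of $W$. A \emph{Gibbs measure} is Gibbs in every finite set. The pressure is $p(U)=\lim|W|^{-1}\log Z_W^\eta(U)$, along boxes whose sides tend to infinity.

We use the following standard facts \cite{Ge,Is}.
\begin{itemize}
\item[(G1)] The pressure is convex, and $|p(U+\Phi)-p(U)|\le\sum_{X\ni0}\|\Phi_X\|_\infty/|X|\le\|\Phi\|_0$. In particular $\Delta_U$ is convex, even and nonnegative.
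\item[(G2)] The translation-invariant Gibbs measures form a nonempty compact convex set whose extreme points are ergodic. Each such measure $\PP$ satisfies
\[
p(U+\Phi)\ge p(U)-\PP(f_\Phi),\qquad\text{where } f_\Phi=\sum_{X\ni0}\Phi_X/|X| .
\]
\item[(G3)] There is $c>0$ such that $0<\gamma_W(\sigma_W=\zeta\,|\eta)\le e^{-c|W|}$ for all $W,\zeta,\eta$.
\end{itemize}

From now on $U\in\B$. Constants $C,c$ may change from line to line and depend only on the model.

\medskip\noindent\emph{Boundary terms.}
Since $\chi$ is increasing and subadditive with $\chi(1)=1$, we have
\[
|X|\le\ell(X),\qquad\chi(\diam X)\le\ell(X),\qquad\diam X\le e^{\ell(X)} .
\]
We say that $X$ \emph{crosses} $W$ if it meets both $W$ and $W^c$. In that case $\dist(x,W^c)\le e^{\ell(X)}$ for $x\in X\cap W$. Therefore
\begin{equation}\label{cross}
\sum_{X\text{ crosses }W}e^{\delta\ell(X)}\|U_X\|_\infty\le b(W)\|U\|_{\delta+a},\qquad\text{where } b(W)=\sum_{x\in W}\dist(x,W^c)^{-a}.
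\end{equation}
It follows that for every nonempty $E\in\F_W$ and every $\eta$,
\begin{equation}\label{ratio}
\bigl|\log\gamma_W(E|\eta)-\log\nu_W(E)\bigr|\le2b(W)\|U\|_a .
\end{equation}
The same bound holds with any Gibbs measure in place of $\gamma_W(\cdot\,|\eta)$.

A \emph{window of size $L\ge1$} is a disjoint union of a bounded number of boxes, each with at most $L$ sites on a side. Constants may depend on the number of boxes. Summing over the distance to each face gives $b(W)\le CL^{d-a}$ for such a window.

Let $\Psi$ be an interaction with $\|\Psi\|_a<\infty$. Tile a large box by translates of a box $R$ and delete the terms that cross a tile. By \eqref{cross}, the logarithm of the free partition function of $R$ is within $b(R)\|\Psi\|_a$ of $|R|p(\Psi)$. Deleting the terms that cross the boxes of a window now gives
\[
\bigl|\log Z^\eta_W(\Psi)-|W|p(\Psi)\bigr|\le CL^{d-a}\|\Psi\|_a .
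\]
Since $\gamma_W(e^{-H^\Psi_W}|\eta)=Z^\eta_W(U+\Psi)/Z^\eta_W(U)$, we conclude that
\begin{equation}\label{press}
\Bigl|\log\Q\bigl(e^{-H_W^\Psi}\bigr)-|W|\bigl(p(U+\Psi)-p(U)\bigr)\Bigr|\le CL^{d-a}
\end{equation}
whenever $W$ is a window of size $L$, $\Q$ is Gibbs in $W$ for $U$, and $\|\Psi\|_a\le1$.

\medskip\noindent\emph{H\"older points.}
Each $B\in\mathcal P$ is determined by a walk around an optimal tree for $X_B$, together with the symbols met on the way. The walk starts at $0$ and uses each edge twice. Hence
\[
\sum_{B\in\mathcal P}e^{-\kappa\ell(B)}\le|\A|e^{-\kappa}\sum_{j\ge0}\Bigl(|\A|\sum_{x\ne0}e^{-\kappa\chi(|x|)/2}\Bigr)^j\longrightarrow0\qquad(\kappa\to\infty).
\]
As $1\le\|I^B\|_\alpha\le e^{(\alpha+1)\ell(B)}$, this justifies \eqref{K}. By \eqref{K}, at most $e^{Km}$ elements $B$ have $\ell(B)\le m$.

\begin{lemma}[Coordinate form]\label{coord}
The following are equivalent.
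\begin{itemize}
\item[(a)] $U$ is a H\"older point.
\item[(b)] There are $K'\ge1$ and $\theta\in(0,1]$ such that $\Delta_U(sI^B)\le e^{K'\ell(B)}s^{1+\theta}$ for all $B\in\mathcal P$ and $0<s\le1$.
\item[(c)] For every $\delta>0$ there are $C$ and $\theta\in(0,1]$ such that $\Delta_U(\Phi)\le C\|\Phi\|_\delta^{1+\theta}$ whenever $\|\Phi\|_\delta<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Only (b)$\Rightarrow$(c) needs an argument. By (G1), the bound in (b) also holds for $s>1$, and we may assume $0<s:=\|\Phi\|_\delta\le1$. For $m\ge1$, let $\Phi'$ consist of the terms of $\Phi$ with $\ell(X)\le m$. Then $\|\Phi-\Phi'\|_0\le e^{-\delta m}s$. Moreover $\Phi'=\sum_{\ell(B)\le m}c_BI^B$, with $|c_B|\le s$ and at most $e^{Km}$ terms. By (G1),
\[
\Delta_U(\Phi)\le\max_{\ell(B)\le m}\Delta_U(e^{Km}sI^B)+2e^{-\delta m}s\le e^{(K'+2K)m}s^{1+\theta}+2e^{-\delta m}s .
\]
Take $m=1+\theta\log(1/s)/(2K'+4K)$.
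\end{proof}

\begin{remark}\label{mixing}
The mixing hypothesis of \cite{ACRV} on a translation-invariant Gibbs measure is that $|\PP(E|E')-\PP(E)|\le C|X|e^{-c\dist(X,X')}$ for $E\in\F_X$ and $E'\in\F_{X'}$. It implies (b), as follows. Let $F_R$ count the occurrences of $B$ inside a cube $R$ with $L^d$ sites. By the hypothesis and martingale convergence, $|\PP(F_R|\F_{R^c})-L^d\PP(B)|\le Ce^{\ell(B)}L^{d-1}$. Since $0\le F_R\le L^d$, Hoeffding's lemma gives
\[
\log\PP(e^{\pm sF_R}|\F_{R^c})\le\pm sL^d\PP(B)+Ce^{\ell(B)}sL^{d-1}+s^2L^{2d}/8 .
\]
Tile a large cube by translates of $R$ and integrate one tile at a time. The translates of $X_B$ that cross a tile have density at most $Ce^{\ell(B)}/L$. So \eqref{press} gives $\Delta_U(sI^B)\le Ce^{\ell(B)}s/L+s^2L^d$ when $\|sI^B\|_a\le1$. The choice $L=\lceil s^{-1/(d+1)}\rceil$ proves (b) for these $s$, and (G1) gives it for the others.
\end{remark}

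\section{Proof of Theorem \ref{main}}\label{mainproof}

\subsection{Preliminary results}

In this subsection $U\in\B$ is arbitrary, $\PP$ is a translation-invariant Gibbs measure for $U$, the event $E\in\F_{C_n}$ is rare, and $n$ is large. We write
\[
\pi=\PP(E),\qquad\mu=\PP(E^*)=\lambda_E\pi,\qquad q=\pi\exp(K_0n^{d-a}),\qquad\Lambda=[-n,2n]^d\cap\Z^d ,
\]
where $K_0$ is a large constant depending only on the model. Note that $E^*\in\F_\Lambda$. By \eqref{ratio} and the definition of a rare event,
\begin{equation}\label{q}
\sup_\eta\gamma_{C_n}(E|\eta)\le q,\qquad q=\pi^{1-o(1)},\qquad n=\pi^{-o(1)} .
\end{equation}
Here and below, $o(1)$ tends to zero as $n\to\infty$, uniformly in $E$.

\begin{lemma}[The parameter]\label{parameter}
We have $\lambda_E\ge\frac12(2n+1)^{-d}$, so that $\mu=\pi^{1+o(1)}$. For an $n$-pattern $A$ we have $\lambda_A\ge1-e^{-cn^{d-1}}$.
\end{lemma}

\begin{proof}
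If $|y-y'|>n$, the cubes $y+C_n$ and $y'+C_n$ are disjoint, so $\PP(E_y\cap E_{y'})\le q^2$. Hence, with probability at least $\pi-(4n+1)^{2d}q^2\ge\pi/2$, the event $E$ occurs at $0$ and any two of its occurrences in $[-2n,2n]^d$ are within distance $n$. In that case let $y$ be the lexicographically first of these occurrences. Then $|y|\le n$ and $E^*_y$ holds. Thus $(2n+1)^d\mu\ge\pi/2$.

For $y\ne0$ the set $(y+C_n)\setminus C_n$ has at least $n^{d-1}$ sites. By (G3), $\PP(A_y|A)\le e^{-cn^{d-1}}$. Sum over $|y|\le n$ and decrease $c$.
\end{proof}

Next we replace the indicator of $E^*$ by a uniformly small function with the same conditional expectation.

\begin{lemma}[The intensity]\label{intensity}
There is a function $g\ge0$ with $\gamma_\Lambda(g|\eta)=\gamma_\Lambda(E^*|\eta)$ for all $\eta$. It can be written as a sum $g=\sum_Yg_Y$ over finite sets $Y\ni0$, where $g_Y$ is $\F_Y$-measurable and
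\begin{equation}\label{gnorm}
\sum_Y|Y|\,e^{a\ell(Y)}\|g_Y\|_\infty\le q .
\end{equation}
\end{lemma}

\begin{proof}
Let $H^\partial$ be the sum of the $U_X$ over the sets $X$ that cross $\Lambda$. Regard $E^*$ as a subset of $\A^\Lambda$ and define
\[
g(\sigma)=\sum_{\zeta\in E^*}\nu_\Lambda(\zeta)\exp\bigl(H^\partial(\sigma)-H^\partial(\zeta\sigma_{\Lambda^c})\bigr).
\]
For fixed $\eta$, the measure $\gamma_\Lambda(\cdot\,|\eta)$ has density $e^{-H^\partial}/\nu_\Lambda(e^{-H^\partial})$ with respect to $\nu_\Lambda$. Therefore
\[
\gamma_\Lambda(g|\eta)=\nu_\Lambda(\one_{E^*}e^{-H^\partial})/\nu_\Lambda(e^{-H^\partial})=\gamma_\Lambda(E^*|\eta).
\]

Let $F$ consist of the origin and the sites on the faces of $\Lambda$. The faces form a connected set, so $\ell(F)\le Cn^{d-1}$. Expand the exponential in the definition of $g$ as
\[
\sum_{j\ge0}\frac1{j!}\sum_{X_1,\dots,X_j\text{ cross }\Lambda}\ \prod_{i=1}^j\bigl(U_{X_i}(\sigma)-U_{X_i}(\zeta\sigma_{\Lambda^c})\bigr),
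\]
and assign each product to the set $Y=F\cup X_1\cup\dots\cup X_j$. This defines the $g_Y$. Each $X_i$ is within distance $\diam X_i$ of $F$. Joining optimal trees by one extra edge for each $i$ gives $\ell(Y)\le\ell(F)+2\sum_i\ell(X_i)$. By \eqref{cross}, \eqref{ratio} and $5a\le\alpha$,
\[
\sum_Ye^{2a\ell(Y)}\|g_Y\|_\infty\le\nu_\Lambda(E)\exp\bigl(2a\ell(F)+2b(\Lambda)\|U\|_{5a}\bigr)\le\pi\exp(Cn^{d-a}).
\]
Since $|Y|\le e^{a\ell(Y)}/a$, this proves \eqref{gnorm} when $K_0$ is large enough.
\end{proof}

Put $g_x=g\circ\tau_x$, and for a finite set $W$ let $S_W=\sum_{x\in W}g_x$. Define an interaction $\Phi$ by $\Phi_X=\sum_{x\in X}g_{X-x}\circ\tau_x$. Then
\begin{equation}\label{Phi}
\|\Phi\|_a\le q,\qquad\PP(f_\Phi)=\PP(g)=\mu,\qquad|H_W^\Phi-S_W|\le q\,b(W).
\end{equation}
The first two statements follow directly from Lemma \ref{intensity}. For the third, $H^\Phi_W-S_W$ is the sum of the terms $g_Y\circ\tau_x$ for which $x\notin W$ and $x+Y$ meets $W$. These sets $x+Y$ cross $W$, because $0\in Y$, so the argument for \eqref{cross} applies.

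Write $E\nprec W$ for the event that no $E_x$ with $x\in W$ occurs. Fix $W$, and for $x\in W$ and $T\subseteq W$ put
\[
G_x=E_x\setminus\bigcup_{y\in W,\ y<x,\ |y-x|\le n}E_y,\qquad N_T=\sum_{x\in T}\one_{G_x}.
\]
Then $\{N_W=0\}=\{E\nprec W\}$. Also $G_x\cap G_y=\emptyset$ when $0<|x-y|\le n$, and $G_x=E^*_x$ when $\dist(x,W^c)>n$. For $x\in\Z^d$ let
\[
T^x=\{y\in T:|y-x|>3n\}.
\]
The variable $N_{T^x}$ does not depend on the spins in $x+\Lambda$, and $|T\setminus T^x|\le D:=(6n+1)^d$.

\begin{lemma}[Removing constraints]\label{local}
Let $\tQ$ be a probability measure with $\tQ(E_x|\F_{(x+C_n)^c})\le2q$ for all $x\in W$. Fix $z\in[0,1]$ and put $\Xi(T)=\tQ(z^{N_T})$, with $0^0=1$. Then $\Xi(W)>0$, and $\Xi(T)\le2\,\Xi(W)$ for all $T\subseteq W$ with $|W\setminus T|\le2D$.
\end{lemma}

\begin{proof}
By \eqref{q}, $(1-4q)^{-2D}\le2$. So it suffices to show that $\Xi(T)\ge(1-4q)\,\Xi(T\setminus\{x\})$ for $x\in T\subseteq W$. By induction on $|T|$,
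\begin{align*}
\Xi(T\setminus\{x\})-\Xi(T)&\le\tQ\bigl(\one_{E_x}z^{N_{T^x}}\bigr)\le2q\,\Xi(T^x)\\
&\le2q(1-4q)^{-D}\,\Xi(T\setminus\{x\})\le4q\,\Xi(T\setminus\{x\}).\qedhere
\end{align*}
\end{proof}

The next lemma is the main step. It exchanges the hard constraint for the weight $e^{-S_W}$, and it holds for every interaction in $\B$.

\begin{lemma}[Interpolation Lemma]\label{interpolation}
If $W$ is finite and $\Q$ is Gibbs in $W+\Lambda$, then
\[
\bigl|\log\Q(E\nprec W)-\log\Q(e^{-S_W})\bigr|\le C\bigl(n^dq^2|W|+nq\,b(W)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\varphi(z)=\log\Q(z^{N_W}e^{-zS_W})$ for $0\le z\le1$. It is finite at $z=0$ by Lemma \ref{local}, and hence smooth on $[0,1]$. The left-hand side above is $|\varphi(0)-\varphi(1)|$, so it suffices to bound $\varphi'$.

Fix $z\in(0,1)$ and let $\tQ$ be the probability measure proportional to $e^{-zS_W}\Q$. With $\Xi$ as in Lemma \ref{local},
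\begin{equation}\label{derivative}
\varphi'(z)=\frac1{\Xi(W)}\sum_{x\in W}\Bigl[\tQ\bigl(\one_{G_x}z^{N_W-1}\bigr)-\tQ\bigl(g_xz^{N_W}\bigr)\Bigr].
\end{equation}
By \eqref{gnorm}, $g\le q$ and a change of one spin changes $S_W$ by at most $2q$. So for $x\in W$ and $\Gamma\subseteq x+\Lambda$, the conditional law of $\tQ$ given $\F_{\Gamma^c}$ has density $1+O(n^dq)$ with respect to $\gamma_\Gamma$. In particular Lemma \ref{local} applies to $\tQ$.

Fix $x\in W$. We first replace both powers of $z$ in the bracket by $z^{N_{W^x}}$. For $y\ne x$, either $G_x\cap G_y$ is empty or the cubes $x+C_n$ and $y+C_n$ are disjoint. Integrating over these cubes in turn, and using Lemma \ref{local}, we get
\[
0\le\tQ\bigl(\one_{G_x}(z^{N_{W^x}}-z^{N_W-1})\bigr)
\le\sum_{y\in W\setminus W^x,\ y\ne x}\tQ\bigl(\one_{G_x\cap G_y}z^{N_{W^x\cap W^y}}\bigr)\le8Dq^2\,\Xi(W).
\]
Similarly,
\[
0\le\tQ\bigl(g_x(z^{N_{W^x}}-z^{N_W})\bigr)
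\le q\sum_{y\in W\setminus W^x}\tQ\bigl(\one_{E_y}z^{N_{W^x\cap W^y}}\bigr)\le4Dq^2\,\Xi(W).
\]

It remains to estimate $\tQ((\one_{G_x}-g_x)z^{N_{W^x}})$. We condition on the spins outside $x+\Lambda$, which determine $N_{W^x}$. If $\dist(x,W^c)>n$, then $\one_{G_x}$ and $g_x$ are nonnegative and have the same mean under $\gamma_{x+\Lambda}$, and this mean is at most $q$. Their conditional means under $\tQ$ thus differ by at most $Cn^dq^2$. By Lemma \ref{local},
\[
\bigl|\tQ\bigl((\one_{G_x}-g_x)z^{N_{W^x}}\bigr)\bigr|\le Cn^dq^2\,\Xi(W).
\]
There are at most $n\,b(W)$ other sites $x\in W$. For them both conditional means lie in $[0,2q]$, so the same quantity is at most $4q\,\Xi(W)$. Inserting these bounds in \eqref{derivative} completes the proof.
\end{proof}

The last lemma concerns functions of real variables only.

\begin{lemma}[Covering]\label{covering}
Let $J\subset\R^k$ be a closed cube. Suppose that the functions $f_j:J\to[0,\infty)$, $j\ge1$, have a common Lipschitz constant and that $\int_Jf_j=O(j^24^{-j})$. Then for every $u$ outside a set of Hausdorff dimension at most $k-1$ there is $\theta\in(0,1)$ such that $f_j(u)\le2^{-(1+\theta)j}$ for all large $j$.
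\end{lemma}

\begin{proof}
Let $\kappa\ge1$ be a common Lipschitz constant. Fix $\theta\in(0,1)$ and put $r_j=2^{-(1+\theta)j}$. Choose a maximal $r_j/\kappa$-separated subset of $\{f_j>r_j\}$, and let $m_j$ be its cardinality. The open balls of radius $r_j/(2\kappa)$ around its points are disjoint, and $f_j\ge r_j/2$ on their intersections with $J$. Hence
\[
m_jr_j^{k+1}\le Cj^24^{-j}\le Cj^2r_j^{2-2\theta},\qquad\text{so}\qquad\sum_jm_jr_j^{k-1+3\theta}<\infty .
\]
The balls of radius $r_j/\kappa$ cover $\{f_j>r_j\}$. So $\limsup_j\{f_j>r_j\}$ has dimension at most $k-1+3\theta$. The exceptional set is contained in this set for every $\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Part (i).} If $\PP$ and $\PP'$ are translation-invariant Gibbs measures, (G2) gives $s|\PP(B)-\PP'(B)|\le\Delta_U(sI^B)=o(s)$ as $s\downarrow0$, for every $B\in\mathcal P$. So $\PP=\PP'$.

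Let $\theta$ be given by Lemma \ref{coord}(c) with $\delta=a$. Let $W$ be a window of size $L$, and let $\Q$ be Gibbs in $W+\Lambda$. The boundary error in \eqref{press} is too large for us to apply it to $\Phi$ directly, so we first magnify $\Phi$. Put
\[
s=\pi^{a/(2d)},\qquad\kappa=s/q\ge1,\qquad H=H_W^\Phi .
\]
Then $\|\kappa\Phi\|_a\le s\le1$. By (G2) and \eqref{Phi},
\[
p(U\pm\kappa\Phi)-p(U)\le\mp\kappa\mu+\Delta_U(\kappa\Phi)\le\mp\kappa\mu+Cs^{1+\theta}.
\]
Jensen's inequality gives
\[
-\kappa^{-1}\log\Q(e^{\kappa H})\le\log\Q(e^{-H})\le\kappa^{-1}\log\Q(e^{-\kappa H}).
\]
Applying \eqref{press} with $\Psi=\pm\kappa\Phi$, we obtain
\[
\bigl|\log\Q(e^{-H})+\mu|W|\bigr|\le C\bigl(qs^\theta L^d+(q/s)L^{d-a}\bigr).
\]
Together with \eqref{Phi} and Lemma \ref{interpolation}, this yields
\[
\bigl|\log\Q(E\nprec W)+\mu|W|\bigr|\le C(n^dq^2+qs^\theta)L^d+C(nq+q/s)L^{d-a}.
\]
We have $L^{d-a}\le\mu^{a/d-1}(1+\mu L^d)$. By \eqref{q} and Lemma \ref{parameter}, the right-hand side is therefore at most $\pi^{\theta a/(2d)-o(1)}(1+\mu L^d)$. With $\rho=\theta a/(5d)$ we conclude that, for large $n$,
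\begin{equation}\label{void}
\bigl|\log\Q(E\nprec W)+\mu|W|\bigr|\le\pi^{2\rho}(1+\mu L^d).
\end{equation}

Given $t\ge0$, let $k=\lfloor(t/\mu)^{1/d}\rfloor$ and $L=k+1$. For $0\le j\le2n$, the set $W=C_k\setminus C_j$ is a window of size $L$ with at most $d$ boxes. Since $k^d\le t/\mu<L^d$, we have $\mu L^d\le2^d(1+t)$ and
\[
\bigl|\mu|W|-t\bigr|\le d\mu L^{d-1}+\mu|C_{2n}|\le\pi^{1/d-o(1)}(1+t).
\]
So \eqref{void} gives, for large $n$ and every $\Q$ that is Gibbs in $W+\Lambda$,
\begin{equation}\label{annulus}
\bigl|\log\Q(E\nprec C_k\setminus C_j)+t\bigr|\le\pi^\rho(1+t).
\end{equation}
For $j=0$ the event in \eqref{annulus} is $\{\hit_E>k\}=\{\mu\hit_E^d>t\}$. This proves \eqref{law}.

\medskip
\emph{Parts (ii) and (iii).} If $\psi:\R\to\R$ is convex and Lipschitz, then $\psi''$ is a positive measure of mass at most $2\operatorname{Lip}(\psi)$. Hence
\begin{equation}\label{second}
\int_\R\bigl[\psi(h+s)+\psi(h-s)-2\psi(h)\bigr]dh=\iint(s-|v-h|)_+\,\psi''(dv)\,dh\le2\operatorname{Lip}(\psi)\,s^2 .
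\end{equation}
Let $\mathbf E$ denote expectation over $V$. By (G1), the pressure is $1$-Lipschitz in the coefficient of $I^B$. In $\eps V$ this coefficient has density at most $e^{K\ell(B)}/(2\eps)$. Integrating over it first and using \eqref{second}, we get
\[
\mathbf E\,\Delta_{U+\eps V}(sI^B)\le e^{K\ell(B)}s^2/\eps\qquad\text{for every }U\in\B .
\]
Define
\[
\mathcal D_j(U)=\sum_{B\in\mathcal P}e^{-2K\ell(B)}\Delta_U(2^{-j}I^B),\qquad j\ge0 .
\]
By \eqref{K} and (G1),
\begin{equation}\label{Dj}
\mathbf E\,\mathcal D_j(U+\eps V)\le4^{-j}/\eps,\qquad|\mathcal D_j(U)-\mathcal D_j(U')|\le4\|U-U'\|_\alpha .
\end{equation}
If $\mathcal D_j(U)=O(2^{-(1+\theta)j})$ for some $\theta\in(0,1)$, then $U$ is a H\"older point. Indeed, $\Delta_U(sI^B)$ is nondecreasing in $s\ge0$, so condition (b) of Lemma \ref{coord} holds.

By \eqref{Dj}, the sum $\sum_{j\ge1}j^{-2}4^j\mathcal D_j(U+\eps V)$ is almost surely finite. This proves the first assertion of (ii).

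For (iii), put $f_j(u)=\mathcal D_j(U(u)+\eps(u)V)$. By \eqref{Dj}, these functions have a common Lipschitz constant, and $\sum_{j\ge1}j^{-2}4^j\int_Jf_j$ is almost surely finite. Lemma \ref{covering} gives (iii). The second assertion of (ii) is the case $U(\beta)=\beta U$, $\eps(\beta)=\beta\eps$, applied on the intervals $[1/i,i]$, $i\ge2$. \qed

\section{Proof of the other theorems}\label{others}

\subsection{Proof of Theorem \ref{patterns}}

(i) For $\hit_A$, apply \eqref{law} with $\lambda_At$ in place of $t$, and use Lemma \ref{parameter} and $\PP(A)\le e^{-cn^d}$.

For $\ret_n$, take $E=A$ and $\Q=\PP(\cdot\,|A)$. Under $\Q$ we have $\ret_n=\hit_A$, and $\Q$ is Gibbs in every finite set disjoint from $C_n$. Let $k=\lfloor(t/\mu)^{1/d}\rfloor$ and $W=C_k\setminus C_{2n}$. Then $W+\Lambda$ is disjoint from $C_n$, so \eqref{annulus} holds with $j=2n$.

It remains to exclude occurrences at the sites $x\in C_{2n}\setminus\{0\}$. The event $A_x$ prescribes the spins in $(x+C_n)\setminus C_n$. This set has at least $n^{d-1}$ sites, and $N_{W^x}$ does not depend on them. By (G3) and Lemma \ref{local} with $z=0$,
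\[
\Q(A_x\cap\{N_W=0\})\le e^{-cn^{d-1}}\Q(N_{W^x}=0)\le2e^{-cn^{d-1}}\Q(N_W=0).
\]
Summing over $x$ gives
\[
\Q\{\ret_n>k\}=\bigl(1-O(n^de^{-cn^{d-1}})\bigr)\,\Q(A\nprec W).
\]
Now use \eqref{annulus} and replace $t$ by $\lambda_At$ as before.

(ii) By Kallenberg's criterion \cite[Theorem 4.7]{Ka}, it suffices to check two things for every finite union $O$ of bounded half-open boxes: the mean number of points in $O$ tends to $\operatorname{vol}(O)$, and the probability of no point in $O$ tends to $e^{-\operatorname{vol}(O)}$. With $\pi=\PP(A_n)$, the set $W=\{x\in\Z^d:\pi^{1/d}x\in O\}$ is a window of size at most $C\pi^{-1/d}$, and $\pi|W|\to\operatorname{vol}(O)$. This is the first condition. The second follows from \eqref{void}, since $\lambda_{A_n}\to1$.

(iii) Apply (i) with $t=n^{-\eps}$ and with $t=\eps\log n$, averaging over the initial pattern in the case of $\ret_n$. Each inequality fails with probability $O(n^{-\eps})$, and the Borel--Cantelli lemma applies. This is the argument of \cite{ACRV}. \qed

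\subsection{Proof of Theorem \ref{attractive}}

We compare a local function with the magnetization, following an idea of Newman \cite{Ne}. The interaction $U'=U+hM$ is attractive. Let $\gamma_W$ be its Gibbs distribution in a cube $W$, fix $\eta$, and write $\psi(Y)=\log\gamma_W(e^Y|\eta)$. For $B\in\mathcal P$ and $s>0$ put
\[
F=H_W^{I^B},\qquad G=|X_B|\sum_{x\in W}\sigma(x),\qquad Y_\pm=s(G\pm F)/2 .
\]
Raising one spin in $W$ increases $G$ by at least $|X_B|$ and changes $F$ by at most $|X_B|$. So $Y_+$ and $Y_-$ are nondecreasing in the spins in $W$. By the FKG inequality \cite{FKG}, nondecreasing functions are positively correlated under $\gamma_W(\cdot\,|\eta)$. Hence
\[
\psi(sF)+\psi(-sF)\le\psi(Y_+)+\psi(-Y_-)+\psi(Y_-)+\psi(-Y_+)\le\psi(sG)+\psi(-sG).
\]
Dividing by $|W|$ and letting $W$ grow, we get
\[
\Delta_{U'}(sI^B)\le\Delta_{U'}(s|X_B|M).
\]
We may assume $\theta\le1$, and then (G1) extends the bound $\Delta_{U'}(sM)\le Cs^{1+\theta}$ to all $s>0$. So condition (b) of Lemma \ref{coord} holds for $U'$.

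Finally, the functions $f_j(h)=\Delta_{U+hM}(2^{-j}M)$ have a common Lipschitz constant, and $\int_\R f_j\le2\|M\|_04^{-j}$ by \eqref{second}. Apply Lemma \ref{covering} on each interval $[-i,i]$, and use the monotonicity of $\Delta_{U'}(sM)$ in $s$. \qed

\subsection{Proof of Theorem \ref{failure}}

(i) Let $\PP'$ be an ergodic Gibbs measure for $U$, and let $A$ be an $n$-pattern with $n$ large. Apply Lemma \ref{interpolation} with $E=A$, $\Q=\PP'$ and $W=C_k\setminus\{0\}$. Since $\PP'(S_W)=|W|\PP'(A^*)\le|W|\PP'(A)$, Jensen's inequality gives
\[
\liminf_{k\to\infty}k^{-d}\log\PP'\{\hit_A>k\}\ge-\PP'(A)-Cn^dq^2 .
\]
The event $\{\hit_A>k\}$ belongs to $\F_{C_{k+n}}$. By \eqref{ratio}, the left-hand side does not change if $\PP'$ is replaced by $\PP$. By hypothesis it is then at most $-c\PP(A)$. Since $n^dq^2=o(\PP(A))$ by \eqref{q}, we obtain $\PP(A)\le(2/c)\PP'(A)$ for all patterns of large size. Translation invariance gives $\PP\le(2/c)\PP'$, and the ergodicity of $\PP'$ forces $\PP=\PP'$. By (G2), there is no other translation-invariant Gibbs measure.

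(ii) We place a slowly varying sequence inside a Gibbs measure. The construction is in the spirit of Shields' counterexamples for waiting times \cite{Sh}.

Let $\A=\{-1,1\}$. Put $U_{\{x,y\}}=-\beta\sigma(x)\sigma(y)$ for lattice neighbours with $x_d=y_d$, and let all other terms vanish. Choose $\beta$ so large that the Ising model on $\Z^{d-1}$ has distinct plus and minus states. Both are translation-invariant and mixing \cite{Ge}. For $\omega\in\{+,-\}^\Z$, let $\PP_\omega$ be the measure under which the layers $\{x_d=i\}$ are independent and layer $i$ is in the state $\omega_i$. This is a Gibbs measure for $U$.

If $\omega$ has a stationary ergodic law, the average of $\PP_\omega$ is an ergodic Gibbs measure. Indeed, each $\PP_\omega$ is mixing under translations along the layers. So the $\PP_\omega$-probability of an invariant event is $0$ or $1$, and it is a shift-invariant function of $\omega$. Different laws of $\omega$ give different averages, because the layer magnetizations reveal $\omega$.

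Define words by $u_1=+$, $v_1=-$ and
\[
u_{k+1}=u_k^{m_k}v_k^{m_k}u_k^{m_k}v_k^{m_k},\qquad v_{k+1}=u_k^{2m_k}v_k^{2m_k},
\]
with $m_k$ chosen below. The words $u_k$ and $v_k$ have the same length. By induction they are not cyclic shifts of each other: every cyclic shift of $u_{k+1}$ has two equal halves, whereas $v_{k+1}$ does not.

Let $\PP'_k$ and $\PP''_k$ be the Gibbs measures obtained by averaging over the shifts of the periodic sequences with periods $u_k$ and $v_k$. They are ergodic and distinct, so neither is bounded by a multiple of the other. Hence there is a pattern $A_k$, of size $n_k\ge k$, with $\PP'_k(A_k)\ge k^2\PP''_k(A_k)$. We complete the inductive step by putting
\[
j_k=\bigl\lfloor(3k/\PP'_k(A_k))^{1/d}\bigr\rfloor,\qquad m_k=10(j_k+n_k).
\]

The two-sided sequences that are concatenations of $u_k$ and $v_k$ for every $k$ form a nonempty compact shift-invariant set. Choose an ergodic law on this set, and let $\PP$ be the corresponding Gibbs measure. Each such sequence is made of runs $u_k^{m_k}$ and $v_k^{m_k}$, and each kind covers a set of density $1/2$. Among the $m_k$ positions of a run that have a given phase modulo the length of $u_k$, at least nine tenths are followed by $j_k+n_k$ further letters of that run. By the ergodic theorem,
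\[
\PP\ge\tfrac13\PP'_k\quad\text{and}\quad\PP\ge\tfrac13\PP''_k\qquad\text{on }\F_{C_{j_k+n_k}} .
\]
The second inequality and a union bound give
\[
\PP\{\hit_{A_k}>j_k\}\ge\tfrac13\bigl(1-(j_k+1)^d\,\PP''_k(A_k)\bigr)\ge\tfrac13\bigl(1-3\cdot2^d/k\bigr).
\]
On this event the first inequality gives $\PP(A_k)\hit_{A_k}^d\ge\frac13\PP'_k(A_k)(j_k+1)^d>k$. \qed

\begin{thebibliography}{99}\small

\bibitem{ACRV} M. Abadi, J.-R. Chazottes, F. Redig, E. Verbitskiy, Exponential distribution for the occurrence of rare patterns in Gibbsian random fields, Comm. Math. Phys. 246 (2004), 269--294.

\bibitem{AG} M. Abadi, A. Galves, Inequalities for the occurrence times of rare events in mixing processes. The state of the art, Markov Process. Related Fields 7 (2001), 97--112.

\bibitem{AS} M. Abadi, B. Saussol, Hitting and returning to rare events for all alpha-mixing processes, Stochastic Process. Appl. 121 (2011), 314--323.

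\bibitem{Au} T. Austin, Bernoullicity of unique equilibrium measures and differentiability of the pressure, arXiv:2611.37709.

\bibitem{CR} J.-R. Chazottes, F. Redig, Occurrence, repetition and matching of patterns in the low-temperature Ising model, J. Stat. Phys. 121 (2005), 579--605.

\bibitem{CRV} J.-R. Chazottes, F. Redig, E. Verbitskiy, On approximate pattern matching for a class of Gibbs random fields, Ann. Appl. Probab. 16 (2006), 670--684.

\bibitem{Ch} J. P. R. Christensen, On sets of Haar measure zero in abelian Polish groups, Israel J. Math. 13 (1972), 255--260.

\bibitem{Co} D. Coupier, Two sufficient conditions for Poisson approximations in the ferromagnetic Ising model, Ann. Appl. Probab. 18 (2008), 1326--1350.

\bibitem{EL} P. Erd\H os, L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in: Infinite and Finite Sets, North-Holland, 1975, 609--627.

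\bibitem{FP} A. Ferguson, M. Pollicott, Escape rates for Gibbs measures, Ergodic Theory Dynam. Systems 32 (2012), 961--988.

\bibitem{FPi} P. A. Ferrari, P. Picco, Poisson approximation for large-contours in low-temperature Ising models, Physica A 279 (2000), 303--311.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn, J. Ginibre, Correlation inequalities on some partially ordered sets, Comm. Math. Phys. 22 (1971), 89--103.

\bibitem{Ge} H.-O. Georgii, Gibbs Measures and Phase Transitions, de Gruyter, 1988.

\bibitem{GG} S. Ghirlanda, F. Guerra, General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity, J. Phys. A 31 (1998), 9149--9155.

\bibitem{HSY} B. R. Hunt, T. Sauer, J. A. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, Bull. Amer. Math. Soc. 27 (1992), 217--238.

\bibitem{Is} R. B. Israel, Convexity in the Theory of Lattice Gases, Princeton University Press, 1979.

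\bibitem{IP} R. B. Israel, R. R. Phelps, Some convexity questions arising in statistical mechanics, Math. Scand. 54 (1984), 133--156.

\bibitem{Ka} O. Kallenberg, Random Measures, 3rd ed., Akademie-Verlag and Academic Press, 1983.

\bibitem{Ke} G. Keller, Rare events, exponential hitting times and extremal indices via spectral perturbation, Dyn. Syst. 27 (2012), 11--27.

\bibitem{Ne} C. M. Newman, A general central limit theorem for FKG systems, Comm. Math. Phys. 91 (1983), 75--80.

\bibitem{OB} G. L. O'Brien, Extreme values for stationary and Markov sequences, Ann. Probab. 15 (1987), 281--291.

\bibitem{Pa} F. Papangelou, The conditional intensity of general point processes and an application to line processes, Z. Wahrsch. Verw. Gebiete 28 (1974), 207--226.

\bibitem{Pav} R. Pavlov, Perturbations of multidimensional shifts of finite type, Ergodic Theory Dynam. Systems 31 (2011), 483--526.

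\bibitem{Sh} P. C. Shields, Waiting times: positive and negative results on the Wyner--Ziv problem, J. Theoret. Probab. 6 (1993), 499--519.

\bibitem{Wy} A. J. Wyner, More on recurrence and waiting times, Ann. Appl. Probab. 9 (1999), 780--796.

\end{thebibliography}

\end{document}
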